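\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title[Rectilinear Slit Maps in Infinitely Connected Domains]{Excursion Reflected Functions and Rectilinear Slit Maps in Infinitely Connected Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koebe proved that a finitely connected domain can be mapped conformally onto the complement of line segments with prescribed inclinations. FitzGerald and Weening extended this to arbitrary domains when the inclination is a continuous function of the boundary component that takes finitely many values. We show that on a countably connected domain every continuous assignment of inclinations is realized by exactly one normalized map. On an arbitrary domain, a continuous assignment can be realized on any given countable set of components and, at the same time, wherever it is locally constant. The proof uses holomorphic functions that send each hole into a line in a direction depending on the hole.
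\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Results}
Every plane domain is conformally equivalent to a domain whose complementary components are points and parallel segments. In 1918 Koebe \cite{Koebe} showed that, for a finitely connected domain, the segments need not be parallel: the inclination of each one can be chosen freely. The \emph{rectilinear slit problem} asks what remains of this theorem in infinite connectivity.

To state the problem, let $\Omega\subset\widehat\C$ be a domain containing $\infty$, and let $\B$ be the space of components of its complement, with the quotient topology. An \emph{angle assignment} is a function $\Theta:\B\to\R/\pi\Z$. A conformal map $f$ of $\Omega$ is \emph{normalized} if $f(z)=z+O(1/z)$ at $\infty$. Each $b\in\B$ corresponds to a component $f(b)$ of the complement of $f(\Omega)$. We say that $f$ \emph{realizes $\Theta$ at $b$} if $f(b)$ is a point or a segment of inclination $\Theta(b)$.

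A discontinuous assignment need not be realizable; we give a simple example in Section \ref{sectUnique}. FitzGerald and Weening \cite{FW} proved two theorems. On a countably connected domain, at most one normalized map realizes a given assignment at every component. On any domain, such a map exists if the assignment is continuous and has finite range. See also Maitani and Minda \cite{MM}. To our knowledge, existence for continuous assignments with infinite range has remained open, even when $\B$ is a convergent sequence together with its limit. For comparison, Koebe's theorem on circle domains was extended to countable connectivity by He and Schramm \cite{HS}, and a proof for all domains was recently announced \cite{OpenAI}.

There is a description of parallel slit maps by \emph{excursion reflected Brownian motion} (ERBM), proposed by Lawler \cite{Lawler} and developed by Drenning \cite{Drenning}; see also \cite{CFR}. This process treats each hole as a single point. Its harmonic functions are the imaginary parts of holomorphic functions that send every hole into a horizontal line, and they obey a maximum principle that passes through the holes. Drenning uses them to measure how the slit map changes when a hull is removed from the domain. Our functions satisfy a similar condition that depends on the hole: at a hole with angle $\theta$, the function $\imag(e^{-i\theta}h)$ is required to be constant. We remove a neighborhood of one boundary component and study how the slit map responds.

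The difficulty is that no single real function is now constant on all the holes. A zigzag chain of slits with slopes $\pm\epsilon$ can climb to any height, so the usual argument that a limiting component is flat breaks down. We show instead that such chains cannot act as walls. If a component has positive height, then flattening it has a visible effect on the rest of the map. This leads to our main result.

\begin{theorem}\label{MainThm}
Let $\Omega$ be a domain containing $\infty$, let $\Theta$ be a continuous angle assignment, and let $\mathcal{A}\subset\B$ be countable. There is a normalized conformal map of $\Omega$ that realizes $\Theta$ at every $b\in\mathcal{A}$ and at every $b$ near which $\Theta$ is constant. The map can be chosen so that it also realizes $\Theta$ on a dense $G_\delta$ subset of $\B$.
\end{theorem}

\begin{corollary}\label{MainCor}
If $\Omega$ is countably connected and $\Theta$ is continuous, then exactly one normalized conformal map realizes $\Theta$ at every component.
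\end{corollary}

This settles the problem for continuous assignments in countable connectivity. Theorem \ref{MainThm} also gives a map realizing $\Theta$ at every component of an arbitrary domain whenever $\Theta$ is locally constant off a countable set. The existence theorem of \cite{FW} is the case in which that set is empty. We do not know whether every continuous assignment on every uncountably connected domain can be realized at all components.

\subsection{Outline of the Paper}
Section \ref{sectBG} fixes notation and states the classical theorems we use.

Section \ref{sectRF} treats finitely many holes. The slit maps with expansions $z+O(1/z)$ and $iz+O(1/z)$ span a real plane whose nonzero elements are all univalent. For parallel slits this idea goes back to Schiffer \cite{Schiffer}, and a similar phenomenon is known for Beltrami systems \cite{AN}. We use it to compare reflected functions and to obtain a monotone map. We then prove a lower bound for this map that does not depend on the number of slits.

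Section \ref{sectLim} introduces a compact space of limits of finitely connected approximations and shows that these limits can be cut apart and spliced together. Section \ref{sectCut} contains the main step: any limit can be corrected at one component without being changed elsewhere. In Section \ref{sectProof} we correct countably many components at once, using a minimal invariant set and Baire's theorem.

\section{Background}\label{sectBG}

\subsection{Some Notation}
Throughout, $K=\widehat\C\setminus\Omega$ is nonempty and $\Theta$ is continuous. A \emph{disk} is a closed Jordan domain in $\C$ with analytic boundary. By exhausting $\Omega$, we fix finite families $\mathcal V_0=\{V_0\},\mathcal V_1,\ldots$, each consisting of disjoint disks, with the following properties. Every disk meets $K$ and has its boundary in $\Omega$. Every disk of $\mathcal V_{n+1}$ lies in the interior of a disk of $\mathcal V_n$. Finally, $K=\bigcap_n\bigcup_{V\in\mathcal V_n}V$.

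The members of $\mathcal V_n$ are called \emph{cells of level $n$}. Each $b\in\B$ lies in one cell $V_n(b)$ of level $n$, and these cells decrease to $b$. The sets $\{b:b\subset V\}$ form a base for the topology of $\B$. For each cell $V$ we choose a component $b\subset V$ and put $\theta_V=\Theta(b)$.

A function $h$ defined on $V_n(b)\setminus K$ for large $n$ is \emph{flat at $b$} if the oscillation of $\imag(e^{-i\Theta(b)}h)$ on this set tends to $0$ as $n\to\infty$. Suppose that $h$ is conformal on $\Omega$ and fixes $\infty$. Then the oscillation equals the oscillation on $\partial V_n(b)$, and it decreases to the width of $h(b)$ in the direction normal to $\Theta(b)$. Thus $h$ is flat at $b$ exactly when it realizes $\Theta$ at $b$.

We identify $\C$ with $\R^2$, write $\langle\cdot,\cdot\rangle$ for the inner product, and write $dA$ for area.

\subsection{Classical Slit Maps}

\begin{theorem}[Koebe \cite{Koebe}]\label{KoebeThm}
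On a finitely connected domain containing $\infty$, every angle assignment is realized at all components by a normalized conformal map.
\end{theorem}

\begin{theorem}[see {\cite[Chapter V]{Goluzin}}]\label{ParallelThm}
On any domain containing $\infty$, a normalized conformal map $z+a_1/z+\cdots$ that maximizes $\real(e^{-2i\theta}a_1)$ realizes the constant assignment $\theta$ at all components. On a finitely connected domain, the normalized map realizing this assignment is the maximizer.
\end{theorem}

Suppose finitely connected subdomains exhaust a domain $D$. Any limit of their maximizers is a maximizer for $D$, since every competitor on $D$ restricts to a competitor on each subdomain. Such a limit therefore realizes the constant assignment.

We also use two consequences of the area theorem. If $f$ is normalized and conformal on $\{\abs z>t\}$, then every omitted value has modulus at most $2t$, and $\abs{f'(z)-1}\le t^2/(\abs z^2-t^2)$.

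\section{Excursion Reflected Functions}\label{sectRF}

\subsection{Definition and Basic Properties}
A \emph{hole system} $m$ is a finite family of disjoint holes $V$, each carrying an angle $\theta_V$. A hole is either a disk or a nondegenerate closed segment.

\begin{definition}
A function $h$, holomorphic on an open set with the holes in that set removed, is \emph{$m$-reflected} if $\imag(e^{-i\theta_V}h)$ tends to a constant at each of those holes $V$.
\end{definition}

Since $h$ is single-valued, $\imag(e^{-i\theta_V}h)$ has no flux around $V$. It is therefore ER-harmonic near $V$ in the sense of \cite{Drenning}. The $m$-reflected functions form a real vector space. By Schwarz reflection, they extend analytically across the boundary of a disk. They extend continuously to each side of a segment and are analytic there, except that the derivative may grow like $\abs{z-z_0}^{-1/2}$ at a tip $z_0$.

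The following lemma takes the place of the maximum principle for ERBM.

\begin{lemma}\label{ArgLem}
Let $\gamma$ be a smooth Jordan curve that avoids the holes, and let $h$ be $m$-reflected near the closed interior of $\gamma$. Let $D$ be the interior of $\gamma$ with the holes removed.
\begin{enumerate}
\item If $h$ is injective on $\gamma$, then it is injective on $D$.
\item $\displaystyle\int_D\abs{h'}^2dA=\frac1{2i}\oint_\gamma\bar h\,dh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of each hole is mapped into a line. If $a$ lies on none of these lines and not on $h(\gamma)$, then the number of solutions of $h=a$ in $D$ is the winding number of $h(\gamma)$ about $a$. In case (1) this number is at most one, and the claim follows because $h$ is open. Part (2) is Stokes' formula, to which the holes contribute nothing.
\end{proof}

\begin{lemma}\label{StabLem}
Let $V$ be a disk whose interior contains all the holes of $m$. Suppose that $h=p+t$ is $m$-reflected near $V$, where $p$ is holomorphic near $V$, and $t$ is holomorphic off the holes with $t(\infty)=0$. Then
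\[\|t'\|_{L^2}\le C_V\sup_V\abs{p'},\]
where the norm is taken over the complement of the holes and $C_V$ depends only on $V$.
\end{lemma}

\begin{proof}
Let $D$ be $V$ with the holes removed. Expanding the right side of Lemma \ref{ArgLem}(2) gives
\[\int_D\abs{h'}^2dA+\int_{\C\setminus V}\abs{t'}^2dA\le\int_V\abs{p'}^2dA+\int_{\partial V}\abs t\abs{p'}\abs{dz}.\]
The trace inequality bounds $\int_{\partial V}\abs t\abs{dz}$ by a constant times $\|t'\|_{L^2(\C\setminus V)}$. Hence both terms on the left are at most a constant times $\sup_V\abs{p'}^2$. Since $t=h-p$ on $D$, the lemma follows.
\end{proof}

Theorem \ref{KoebeThm}, applied to the angles $\theta_V$ and to the angles $\theta_V-\pi/2$, provides $m$-reflected conformal maps
\[f=z+O(1/z),\qquad g=iz+O(1/z)\]
on the complement of the holes. They are unique by Lemma \ref{StabLem}, and we call them the \emph{pair} of $m$. Applying Lemma \ref{ArgLem}(1) to large circles shows that $\alpha f+\beta g$ is injective for all real $(\alpha,\beta)\ne(0,0)$. We write $\Delta h=h(z)-h(w)$ when the points $z,w$ are understood. Thus $\Delta f$ and $\Delta g$ are linearly independent over $\R$ whenever $z\ne w$.

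\begin{lemma}\label{CompLem}
Let $\gamma$, $D$ and $h$ be as in Lemma \ref{ArgLem}. Suppose that
\[\abs{\Delta h}\le L\abs{z-w},\qquad\abs{\alpha\Delta f+\beta\Delta g}\ge c\abs{z-w}\]
for all $z,w\in\gamma$ and all real $\alpha,\beta$ with $\alpha^2+\beta^2=1$, where $c>0$. Then for any $z,w\in D$ there are real $\alpha,\beta$ with $\alpha^2+\beta^2\le(L/c)^2$ and $\Delta h=\alpha\Delta f+\beta\Delta g$.
\end{lemma}

\begin{proof}
For $z\neq w$, linear independence gives some $\alpha,\beta$ with this property. If $\alpha^2+\beta^2>(L/c)^2$, then $h-\alpha f-\beta g$ is injective on $\gamma$, and hence on $D$. But it takes the same value at $z$ and $w$.
\end{proof}

\subsection{A Monotonicity Estimate}\label{sectMono}
In this subsection the holes are segments in the closed unit disk, and the angle of each hole is its own inclination. Then $f(z)=z$. Put $M=-ig$.

The quotient $\Delta g/(z-w)$ is never real and tends to $i$ at infinity. Its imaginary part is therefore positive, which says that
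\begin{equation}\label{Monotone}
\langle M(z)-M(w),z-w\rangle>0,\qquad z\ne w.
\end{equation}
In particular $\rho:=\real M'\ge0$. Consider a hole with unit tangent $e$ and unit normal $\nu=ie$. Both of its sides are mapped by $g$ into one line parallel to $e$. Hence the jump of $g$ is tangential, and the jump of $M$ in the direction $\nu$ is $s\nu$ for a continuous real function $s$. By \eqref{Monotone}, $s\ge0$. Also $g'$ is real on the hole, so $\rho$ extends continuously by zero, except at the tips.

The symmetric part of the distributional derivative of $M$ is thus
\[\rho I\,dA+s\,\nu\otimes\nu\abs{dz},\]
where the second term is carried by the holes. The area theorem, together with the divergence theorem on $\{\abs z\le2\}$, gives
\begin{equation}\label{gBounds}
\abs{g(z)}\le2\max(1,\abs z),\qquad\int_{\abs z<t}\abs{g'}^2dA\le4\pi t^2\ \ (t\ge1),\qquad\int s\abs{dz}\le16\pi.
\end{equation}
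It also gives $\rho\ge2/3$ for $\abs z\ge2$. Writing $M=(M_1,M_2)$, we have the distributional identity
\[\partial_x^2(\partial_yM_2)+\partial_y^2(\partial_xM_1)-\partial_x\partial_y(\partial_xM_2+\partial_yM_1)=0.\]
This means that for every smooth compactly supported $\Phi$,
\begin{equation}\label{Adjoint}
\int(\Phi_{xx}+\Phi_{yy})\,\rho\,dA+\int(\partial_e^2\Phi)\,s\abs{dz}=0.
\end{equation}

If the segment from $w$ to $z$ is itself a hole, one cannot expect \eqref{Monotone} to be strict in the limit at its ends. The next result shows that nearly horizontal holes cannot imitate a steep one, however many there are.

\begin{proposition}\label{StrictProp}
For each $\lambda\in(0,1]$ there are $\epsilon(\lambda)>0$ and $c(\lambda)>0$ with the following property. Suppose that every hole makes an angle of at most $\epsilon(\lambda)$ with the horizontal. If $z,w$ lie in the unit disk and off the holes, and $\abs{\imag(z-w)}\ge\lambda$, then
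\[\imag\big[\overline{(z-w)}\,(g(z)-g(w))\big]=\langle M(z)-M(w),z-w\rangle\ge c(\lambda).\]
\end{proposition}

\begin{proof}
Let $(x_0,y_0)$ be the midpoint of $[w,z]$. The line through $z$ and $w$ has the form $\xi=0$, where $\xi=x-x_0-k(y-y_0)$ and $\abs k\le2/\lambda$. By continuity we may assume that it avoids the tips of the holes. Put
\[\phi=5-20(y-y_0)^2/\lambda^2-\abs\xi,\qquad\Phi=\max(\phi,0)^q,\]
where $q\ge3$ will be chosen in terms of $\lambda$. The support of $\Phi$ is compact and meets the line only inside $[w,z]$.

Off the line, and where $\phi>0$, we have $\abs{\phi_x}=1$ and $\abs{\phi_y}\le22/\lambda$. The only nonzero second derivative there is $\phi_{yy}=-40/\lambda^2$. Choose $\epsilon(\lambda)$ so that $\abs{\partial_e\phi}\ge1/2$ and $\abs{\partial_e\xi}\ge1/2$ for every unit vector $e$ within $\epsilon(\lambda)$ of the horizontal. Then choose $q$ with $(q-1)/4\ge1+200/\lambda^2$. Since $\phi\le5$,
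\[\partial_e^2\Phi=q\phi^{q-2}\big[(q-1)(\partial_e\phi)^2+\phi\,\partial_e^2\phi\big]\ge q\phi^{q-2}\]
at such points. In the same way, $\Phi_{xx}+\Phi_{yy}\ge q\phi^{q-2}$.

Apply \eqref{Adjoint} to mollifications of $\Phi$ and pass to the limit. The ridge along $\xi=0$ adds $-2q\phi^{q-1}(\partial_e\xi)^2\delta(\xi)$ to $\partial_e^2\Phi$, and $-2q\phi^{q-1}\abs{\nabla\xi}^2\delta(\xi)$ to the Laplacian. With $\tau=(z-w)/\abs{z-w}$, we obtain
\[q\int_{\phi>0}\phi^{q-2}\rho\,dA\le2q\,5^{q-1}\abs{\nabla\xi}\Big(\int_{[w,z]}\rho\abs{dz}+\sum s\abs{\langle\nu,\tau\rangle}\Big).\]
The sum runs over the points where $[w,z]$ crosses a hole, so the expression in parentheses equals $\langle M(z)-M(w),\tau\rangle$. At $(x_0+4,y_0)$ we have $\phi=1$. On a disk about this point whose radius depends only on $\lambda$, we have $\phi\ge1/2$ and $\rho\ge2/3$. The left side is therefore bounded below in terms of $\lambda$. Since $\abs{z-w}\ge\lambda$, the result follows.
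\end{proof}

\section{Limits of Finite Models}\label{sectLim}

\subsection{The Space of Limits}
A \emph{model} is a finite family of disjoint cells that covers $K$. We regard it as a hole system with the angles $\theta_V$. Its \emph{depth} is the least level of its cells. If the depth of $m$ exceeds the level of a cell $V$, we write $m|_V$ for the family of cells of $m$ inside $V$.

For each cell $V$, fix a countable dense set of points $a\in\C\setminus V$. Let $P_V$ consist of the functions $cz$ and $c/(z-a)$ with $c\in\{1,i\}$. By Runge's theorem, any function holomorphic near $V$ can be approximated in $C^1(V)$ by the real span of $P_V$.

For $p\in P_V$, let $F^m_{V,p}$ be the $m|_V$-reflected function for which $F^m_{V,p}-p$ is holomorphic off the holes and vanishes at $\infty$. It exists by Theorem \ref{KoebeThm}, after a M\"obius change of variable. By Lemma \ref{StabLem} it is unique, and the functions $F^m_{V,p}-p$ have uniformly bounded Dirichlet integrals.

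\begin{definition}
Let $(m_j)$ be a sequence of models with depth tending to infinity. We write $m_j\to x$ if, for every cell $V$ and every $p\in P_V$, the functions $F^{m_j}_{V,p}-p$ converge locally uniformly on $\widehat\C\setminus(K\cap V)$ to a function $F^x_{V,p}-p$. The set of all families $x=(F^x_{V,p})$ arising in this way is denoted by $X$.
\end{definition}

With the product topology, $X$ is nonempty, compact and metrizable, by normal families and a diagonal argument. We write $x|_V$ for the coordinates of $x$ indexed by the cells contained in $V$, including $V$ itself. We also write
\[f^x_V=F^x_{V,z},\qquad g^x_V=F^x_{V,iz},\qquad f^x=f^x_{V_0},\qquad g^x=g^x_{V_0}.\]
By Hurwitz's theorem, every nontrivial real combination of $f^x_V$ and $g^x_V$ is conformal. In particular, $f^x$ is a normalized conformal map of $\Omega$.

Let $\mathcal S^x_V$ be the closure of the real span of the functions $F^x_{V,p}$, under locally uniform convergence on $\operatorname{int}V\setminus K$. This space depends only on $x|_V$.

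\begin{lemma}\label{SpaceLem}
Suppose that $m_j\to x$.
\begin{enumerate}
\item Every $h\in\mathcal S^x_V$ is a locally uniform limit, on $\operatorname{int}V\setminus K$, of $m_j$-reflected functions.
\item If $V\subset U$ are cells and $p\in P_U$, then $F^x_{U,p}\in\mathcal S^x_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by a diagonal argument. For (2), let $h_j=F^{m_j}_{U,p}$, and let $u_j$ be its Cauchy integral over a curve just outside $V$. Then $u_j$ converges near $V$ to a holomorphic function $u$. The difference $h_j-u_j$ extends holomorphically to the exterior of $V$ and vanishes at $\infty$.

Extend $q\mapsto F^{m_j}_{V,q}$ linearly to the real span of $P_V$. By Lemma \ref{StabLem}, the function $(h_j-u_j)-(F^{m_j}_{V,q}-q)$, which vanishes at $\infty$, has Dirichlet norm at most $C_V\sup_V\abs{u_j'-q'}$. Let $j\to\infty$, and then let $q\to u$ in $C^1(V)$.
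\end{proof}

\begin{proposition}\label{SpliceProp}
Let $V$ be a cell and let $x,y\in X$. There is a unique element $\sigma_V(x,y)\in X$ that agrees with $x$ on $V$ and with $y$ on every cell disjoint from $V$. The map $\sigma_V:X\times X\to X$ is continuous.
\end{proposition}

\begin{proof}
Take models converging to $x$ and to $y$. Use the cells of the first inside $V$ and the cells of the second outside $V$, and pass to a convergent subsequence. This proves existence.

Two such elements can differ only in coordinates indexed by a cell $U$ that strictly contains $V$. Let $t$ be the difference of two versions of $F_{U,p}$. It is holomorphic off $K\cap U$ and vanishes at $\infty$. Let $W$ range over the cells in $U$ with the same level as $V$. Both elements have the same space $\mathcal S_W$, and $t\in\mathcal S_W$ by Lemma \ref{SpaceLem}(2). Choose a curve $\gamma_W$ in $\operatorname{int}W$ that surrounds $K\cap W$. Lemmas \ref{SpaceLem}(1) and \ref{ArgLem}(2) give $\frac1{2i}\oint_{\gamma_W}\bar t\,dt\ge0$. But the sum of these quantities is minus the Dirichlet integral of $t$ over the common exterior of the curves. Hence $t=0$.

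Uniqueness shows that $\sigma_V$ has a closed graph. It is continuous because $X$ is compact.
\end{proof}

\subsection{Flatness Is Local}

\begin{proposition}\label{LocalProp}
Let $x\in X$ and $b\in\B$. If $f^x_V$ and $g^x_V$ are flat at $b$ for one cell $V\supset b$, then the same holds for every cell containing $b$.
\end{proposition}

\begin{proof}
Let $m_j\to x$, let $U\supset b$ be another cell, and let $h$ be $f^x_U$ or $g^x_U$. Let $\gamma=\partial V_n(b)$, where $n$ exceeds the levels of $U$ and $V$. The difference quotients of $\alpha f^x_V+\beta g^x_V$ are continuous and nonzero on $\gamma\times\gamma$. By compactness they are bounded below, uniformly for $\alpha^2+\beta^2=1$.

Lemma \ref{CompLem} therefore applies to the approximants of $h$ and to the pair of $m_j|_V$, with constants that are independent of large $j$. In the limit, for all $z,w\in V_{n+1}(b)\setminus K$,
\[\Delta h=\alpha\Delta f^x_V+\beta\Delta g^x_V\]
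with real $\alpha,\beta$ bounded independently of $z$ and $w$. Hence $h$ is flat at $b$.
\end{proof}

When the conditions of the proposition hold, we say that $x$ is \emph{straight at $b$}.

\begin{corollary}\label{StraightCor}
Let $b\in\B$.
\begin{enumerate}
\item Whether $x$ is straight at $b$ depends only on $x|_V$, for any cell $V\supset b$.
\item If $\Theta$ is constant near $b$, then every $x\in X$ is straight at $b$.
\item The elements that are straight at $b$ form a $G_\delta$ subset of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, take a cell $V\supset b$ on which $\Theta$ is constant, and apply the remark after Theorem \ref{ParallelThm} to $f^x_V$ and $-ig^x_V$. For the third, note that the oscillations of $\imag(e^{-i\Theta(b)}f^x)$ and $\imag(e^{-i\Theta(b)}g^x)$ on $\partial V_n(b)$ are continuous in $x$ and decrease with $n$.
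\end{proof}

\section{Straightening One Component}\label{sectCut}

The whole of this section is devoted to the following result.

\begin{proposition}\label{CutProp}
For every $x\in X$ and $b\in\B$ there is a $y\in X$ that is straight at $b$ and agrees with $x$ on every cell not containing $b$.
\end{proposition}

We obtain $y$ by replacing $V_n(b)$ with a single hole and letting $n\to\infty$. If the image of $b$ had positive height in the limit, then a thin shell of nearly horizontal slits would separate a region that hardly moves from a curve that moves a long way. We rule this out by pairing the displacement with the maps of Section \ref{sectMono}.

\subsection{The Construction}
Write $V_n=V_n(b)$ and $\gamma_n=\partial V_n$, and let $m_l\to x$. If the depth of $m_l$ exceeds $n$, let $m_l[n]$ be the model obtained by replacing all cells inside $V_n$ with $V_n$ itself.

After passing to a subsequence in $l$, we may assume that for each $n$ the pair of $m_l[n]$ converges on $\Omega\setminus V_n$. These limit pairs converge, locally uniformly on $\Omega$, as $n\to\infty$ in some infinite set $N$. Choose $l(n)$ growing fast enough, and pass to a further subsequence. Then $m_{l(n)}[n]\to y$ for some $y\in X$ whose pair $(f^y,g^y)$ is this iterated limit. On any cell not containing $b$, the models $m_{l(n)}[n]$ and $m_{l(n)}$ eventually agree. Hence $y$ and $x$ agree there.

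Let $F$ be $f^y$ or $g^y$. Denote the corresponding map of $m_l[n]$ by $F_{l,n}$, and put $F_n=\lim_lF_{l,n}$. We must show that $F$ is flat at $b$. By rotating the images of all these maps, and all angles with them, we may assume that $\Theta(b)=0$. Suppose, for a contradiction, that the vertical extent $H$ of $F(b)$ is positive.

By the area theorem, there is an $R$ such that every $F_{l,n}$ maps the part of its domain inside $V_0$ into $\{\abs z\le R\}$. Put
\[\lambda=\frac H{128R},\qquad\epsilon=\min\Big(\epsilon(\lambda),\frac H{8R}\Big).\]
Since $\Theta$ is continuous, there is an $n_0\geq1$ such that every cell in $V_{n_0}$ has angle at most $\epsilon$ in absolute value.

Fix a small $r\in(0,H/16)$ and then a large integer $J$. Below, $C$ denotes a constant that depends only on $R$ and $H$. We write $o(1)$ for a quantity that tends to $0$ as $J\to\infty$ with $r$ fixed, uniformly in all other choices.

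We now choose
\[n_0<k_1<n_1<\cdots<k_J<n_J<n_*,\]
with $n_1,\ldots,n_J,n_*\in N$. Given $k_j$, fix a neighborhood $O_j$ of $\gamma_{k_j}$ that is relatively compact in $\Omega\cap V_0$. By Cauchy's estimate there is an $L_j$ such that
\[\int_{\gamma_{k_j}}\abs{d\chi}\le L_j\sup_{O_j}\abs\chi\]
for every holomorphic $\chi$ on $O_j$. Take $n_j$ so large that $\abs{F_n-F}<1/(JL_j)$ on $\gamma_{k_j}$ for all $n\ge n_j$ in $N$. Finally take $n_*$, and then $l$, so large that the map $G=F_{l,n_*}$ has the following properties for every $j$:
\begin{itemize}
\item $G$ is holomorphic on $O_j$;
\item $\abs{F_{l,n_j}-G}<3/(JL_j)$ on $\gamma_{k_j}$;
\item the curve $G(\gamma_{n_j})$ surrounds $F(b)$.
\end{itemize}

From now on we work in the image plane of $G$, which contains only finitely many slits. Let $A_j$ be the closed ring between $G(\gamma_{k_j})$ and $G(\gamma_{n_j})$. These rings are disjoint. Put
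\[h_j=F_{l,n_j}\circ G^{-1}.\]
The models $m_l[n_j]$ and $m_l[n_*]$ agree outside $V_{n_j}$. Hence $h_j$ maps every slit in $A_j$ to a parallel slit. It maps the inner boundary of $A_j$ onto a slit of length at most $2R$ and angle at most $\epsilon$, traversing that slit once on each side.

\subsection{A Thin Shell}
For each lattice point $\zeta\in r(\Z+i\Z)$ with $\abs\zeta\le R+r$, let $Q_\zeta$ be the closed disk of radius $4r$ about $\zeta$. Take the slits that come from cells in $V_{n_0}$, intersect them with $Q_\zeta$, and discard single points. Let
\[g_\zeta=i(z-\zeta)+O(1/z)\]
be the conformal map that sends each of the resulting segments to a parallel segment. This is a rescaled copy of the map $g$ of Section \ref{sectMono}. Let $s_\zeta$ be the size of its jump. By \eqref{gBounds}, the mass of the measure
\[\mu=\sum_\zeta\Big[(1+\abs{g_\zeta'}^2)\,dA+s_\zeta\abs{dz}\Big]\]
in $\{\abs z\le R\}$ is bounded in terms of $r$ and $R$. Some ring $A=A_j$ therefore satisfies
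\begin{equation}\label{Thin}
\mu(A)=o(1).
\end{equation}
We fix this $j$, write $h=h_j$, and denote the two boundary curves of $A$ by $\Gamma^{\rm out}$ and $\Gamma^{\rm in}$.

Consider a uniformly random translate of the square grid of mesh $r$. Almost surely it is transversal to $\partial A$ and to the slits, and it avoids their tips. The expected number of its vertices in $A$ is at most $\mu(A)/r^2$. The expected length of the grid inside $A$ is at most $2\mu(A)/r$. The same bound holds for the expected total variation of the functions $g_\zeta$ along that part of the grid, with jumps across slits included.

We can therefore fix a grid with no vertex in $A$ for which this length and these variations are $o(1)$. Its intersection with $A$ is a finite union of disjoint segments, which we call \emph{cuts}. A cut is \emph{essential} if it joins $\Gamma^{\rm out}$ to $\Gamma^{\rm in}$.

\begin{lemma}\label{RegionLem}
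There are a Jordan domain $U\subset A$ and a simple arc $\Gamma\subset\partial U$, with endpoints $a,a'\in\Gamma^{\rm in}$, such that the following hold.
\begin{enumerate}
\item $\partial U$ consists of cuts and arcs of $\partial A$. The arc $\Gamma$ consists of cuts and of all the arcs of $\partial U$ that lie on $\Gamma^{\rm in}$.
\item $U$ lies in a rectangle with sides at most $2r$. The points $a$ and $a'$ lie on opposite sides of this rectangle, and $\abs{a-a'}\ge r$.
\item The arcs of $\Gamma\cap\Gamma^{\rm in}$ occur in order along an arc of $\Gamma^{\rm in}$ from $a$ to $a'$, on which $h$ has variation at most $Cr$.
\item $W:=h(a)-a$ satisfies $\abs{\imag W}\ge H/8$ and $\abs W\le2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every grid line that meets $\Gamma^{\rm in}$ contains an essential cut. The essential cuts are cyclically ordered, and they divide $A$ into quadrilaterals. Within a quadrilateral, every other cut has both ends on the inner side or both ends on the outer side, and so it cuts off a piece. Removing these pieces leaves a Jordan domain, which we call the \emph{core}. The core meets no grid line, so it lies in one grid square. Both essential cuts of the quadrilateral lie on its boundary.

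The slit $h(\Gamma^{\rm in})$ lies in a horizontal strip of height at most $H/4$, while $\Gamma^{\rm in}$ surrounds $F(b)$. There are consequently at least $H/(4r)$ horizontal bands of the grid that are at distance at least $H/8$ from this strip and whose two bounding lines meet $\Gamma^{\rm in}$.

For each such band, choose a run of consecutive essential cuts that begins on one bounding line, ends on the other, and has no intermediate cut on either. The cores along this run lie in the band, and the intermediate cuts are vertical. If these cuts lie on at most one vertical line, let $U$ be the union of the cores, joined along the intermediate cuts. Then $U$ lies in two adjacent squares, and its end cuts lie on the top and bottom of the band. Otherwise, two consecutive intermediate cuts lie on different vertical lines, and we let $U$ be the core between them.

In either case, let $a,a'$ be the inner endpoints of the two end cuts, and let $\Gamma$ be the inner side of $U$. Then (1), (2) and (4) hold. Different bands use different quadrilaterals, so their arcs of $\Gamma^{\rm in}$ from $a$ to $a'$ do not overlap. The total variation of $h$ on $\Gamma^{\rm in}$ is at most $4R$. Hence (3) holds for at least one band.
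\end{proof}

\subsection{The Pairing}
Let $\zeta$ be a lattice point nearest to $a$. Then $Q_\zeta$ contains the $r$-neighborhood of the rectangle in Lemma \ref{RegionLem}. Let $\psi$ be either $z-\zeta$ or $g_\zeta$. By \eqref{gBounds},
\begin{equation}\label{psiBounds}
\sup_{Q_\zeta}\abs\psi\le Cr,\qquad\int_{Q_\zeta}\abs{\psi'}\,dA\le Cr^2.
\end{equation}

\begin{lemma}\label{PairLem}
For both choices of $\psi$,
\[\abs{\imag\big[\overline W\,(\psi(a')-\psi(a))\big]}\le Cr^2+o(1).\]
\end{lemma}

\begin{proof}
Put $\phi=h-z$. Then $\abs\phi\le2R$ on $A$. Since $h$ is univalent, we also have $\|\phi'\|_{L^2(A)}\le C$. We apply Stokes' formula to the form $\imag(\bar\phi\,d\psi)$ on $U$ with the slits removed, and estimate the terms in turn.

The area integral is $2\int_U\real(\overline{\phi'}\psi')\,dA$. It is $o(1)$ by \eqref{Thin} and the Cauchy--Schwarz inequality. The cuts contribute $o(1)$, because $\psi$ has variation $o(1)$ on them. The arcs on $\Gamma^{\rm out}$ contribute at most $C/J$, by the choice of $L_j$ and $n_j$.

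Next consider a component of the intersection of a slit with $U$, and let $e$ be its unit tangent. Both $\phi$ and $\psi$ are reflected there. So $\imag(\bar\phi e)$ has the same constant value on both sides, and $d\psi$ is parallel to $e$. The two sides together contribute at most $2R$ times the jumps of $\psi$ at the ends of the component. Each end is either a tip, where the jump vanishes, or a point of a cut. The slits therefore contribute $o(1)$ in total.

What remains is
\begin{equation}\label{InnerInt}
\int_{\Gamma\cap\Gamma^{\rm in}}\imag(\bar\phi\,d\psi)=o(1).
\end{equation}
Let $\tilde h$ equal $h$ on $\Gamma\cap\Gamma^{\rm in}$ and be linear on each cut in $\Gamma$. It is continuous, and its variation is at most $Cr$ by Lemma \ref{RegionLem}(3). We may replace $\phi$ by $\tilde h-z$ in \eqref{InnerInt} and integrate over all of $\Gamma$, in the Stieltjes sense, at a cost of $o(1)$. Now write
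\[\tilde h-z=W+(\tilde h-h(a))-(z-a).\]
The first term gives the quantity in the statement. After an integration by parts, the second term contributes at most $Cr\sup_\Gamma\abs\psi\le Cr^2$. For the third term,
\[\int_\Gamma\overline{(z-a)}\,d\psi=\overline{(a'-a)}\,\psi(a')-\int_\Gamma\psi\,d\bar z.\]
The first term on the right is at most $Cr^2$ in modulus. The imaginary part of the last integral is, up to sign, the flux of the vector field $\psi$ across $\Gamma$.

Because $a$ and $a'$ lie on opposite sides of the rectangle, we can close $\Gamma$ to a Jordan curve by a path of length at most $Cr$ that runs outside the rectangle and inside $Q_\zeta$. The jumps of $\psi$ are tangential, so its distributional divergence is $2\real\psi'$. By \eqref{psiBounds} and the divergence theorem, the flux across $\Gamma$ is at most $Cr^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CutProp}]
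Take $J$ so large that the term $o(1)$ in Lemma \ref{PairLem} is at most $r^2$. Put $u=a'-a$ and $v=g_\zeta(a')-g_\zeta(a)$. Then
\[r\le\abs u\le Cr,\qquad\abs v\le Cr,\qquad\abs{\imag(\overline Wu)}+\abs{\imag(\overline Wv)}\le Cr^2.\]
Since $\abs W\ge H/8$, it follows that
\begin{equation}\label{Upper}
\abs{\imag(\bar uv)}=\abs W^{-2}\abs{\imag\big[\overline{(\overline Wu)}\,(\overline Wv)\big]}\le Cr^3.
\end{equation}

The same estimates show that the lines spanned by $u$ and $W$ make an angle of at most $Cr$. We also have $\abs{\imag W}/\abs W\ge H/(16R)$. Hence, if $r$ is small,
\[\abs{\imag u}\ge\frac{Hr}{32R}=4r\lambda.\]
The slits defining $g_\zeta$ have angles at most $\epsilon(\lambda)$. Proposition \ref{StrictProp}, rescaled to $Q_\zeta$, now gives $\imag(\bar uv)\ge16c(\lambda)r^2$. Neither $C$ nor $c(\lambda)$ depends on $r$, so this contradicts \eqref{Upper} for small $r$.

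Thus $H=0$. Both $f^y$ and $g^y$ are flat at $b$, and $y$ is straight at $b$.
\end{proof}

\section{Rectilinear Slit Maps}\label{sectProof}

\subsection{Existence}
Straightness at a component need not survive a limit. We therefore cannot simply apply Proposition \ref{CutProp} to the members of $\mathcal A$ one after another. Instead we pass to a closed subset of $X$ in which straightness is generic.

\begin{proof}[Proof of Theorem \ref{MainThm}]
For each $x\in X$ and $b\in\B$, choose an element $T_bx$ as in Proposition \ref{CutProp}. Call a nonempty closed subset of $X$ \emph{stable} if it is closed under all the maps $T_b$ and all the operations $\sigma_V$. The space $X$ is stable. By compactness, the intersection of a chain of stable sets is stable. Zorn's lemma therefore provides a minimal stable set $Y$.

Fix $b\in\B$, and let $Y_b$ be the closure of the set of elements of $Y$ that are straight at $b$. It is nonempty because it contains $T_bY$. We claim that $Y_b$ is stable.

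Let $x,y\in Y_b$. Choose elements $x_k\to x$ and $y_k\to y$ of $Y$ that are straight at $b$. The element $\sigma_V(x_k,y_k)\in Y$ agrees with $x_k$ or with $y_k$ on some cell containing $b$. It is therefore straight at $b$, by Corollary \ref{StraightCor}(1). Since $\sigma_V$ is continuous, $\sigma_V(x,y)\in Y_b$.

Clearly $T_bx\in Y_b$. Suppose that $b'\ne b$, and put $x'=T_{b'}x\in Y$. Choose a cell $V$ that contains $b$ but not $b'$. Then $x'|_V=x|_V$, so Proposition \ref{SpliceProp} gives
\[x'=\sigma_V(x,x')=\lim_{k\to\infty}\sigma_V(x_k,x').\]
Each $\sigma_V(x_k,x')$ lies in $Y$ and is straight at $b$. Hence $x'\in Y_b$, which proves the claim.

By minimality, $Y_b=Y$. In view of Corollary \ref{StraightCor}(3), the elements straight at $b$ form a dense $G_\delta$ subset of the compact space $Y$. Enlarge $\mathcal A$ to a countable dense subset of $\B$. Baire's theorem gives an $x\in Y$ that is straight at every $b\in\mathcal A$. By Corollary \ref{StraightCor}(2), it is also straight wherever $\Theta$ is locally constant. The map $f^x$ realizes $\Theta$ at all of these components.

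Finally, the width of $f^x(b)$ in the direction normal to $\Theta(b)$ is an upper semicontinuous function of $b$. Its zero set is a $G_\delta$ set, and it is dense because it contains $\mathcal A$.
\end{proof}

\subsection{Uniqueness and the Role of Continuity}\label{sectUnique}
The uniqueness assertion of Corollary \ref{MainCor} is due to FitzGerald and Weening \cite{FW}. We include the short argument, which does not use continuity.

\begin{proof}[Proof of Corollary \ref{MainCor}]
For existence, take $\mathcal A=\B$. Let $t$ be the difference of two solutions. It is holomorphic on $\Omega$ and flat at every $b$, so its cluster values at $b$ lie on a line.

Let $a$ lie on none of these countably many lines. Each $b$ is contained in a cell $V$ such that $t(V\setminus K)$ lies in a half-plane not containing $a$. Finitely many disjoint cells of this kind cover $K$. The images of their boundaries have winding number zero about $a$, so $t$ does not take the value $a$ outside these cells either. Thus $t$ omits a dense set. It is therefore constant, and $t(\infty)=0$.
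\end{proof}

We close with an example, for which we claim no novelty, showing that continuity cannot be dropped even at one component. Let $K$ be the union of $b=[-1,1]$ and the segments $S_j=b+i/j$ for $j\in\Z\setminus\{0\}$. Put $\Theta(S_j)=0$ and $\Theta(b)=\pi/2$.

Suppose that a normalized map $f$ realizes $\Theta$ at every $S_j$. Then $v=\imag f$ is constant on each $S_j$ and has finite Dirichlet integral near $K$. Given $\delta>0$, we can find small circles about $1$ and $-1$ on each of which $\int\abs{\nabla v}\abs{dz}<\delta$. For large $j$, the outer arcs of these circles, together with $S_j$ and $S_{-j}$, surround $b$. These arcs cross only finitely many slits. By going around those slits, we obtain a Jordan curve in $\Omega$ that surrounds $b$ and on which $v$ oscillates by at most $3\delta$.

Hence $f(b)$ lies in a horizontal line, and $f$ realizes the constant assignment $0$ at every component. By uniqueness, $f$ is the identity. It therefore does not realize $\Theta$ at $b$.

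\end{document}
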